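# Edge Geography is PSPACE-complete for Treewidth Two and Constant Pathwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Edge Geography, two players take turns moving a token along the edges of a graph, and no edge may be used twice. Høivik and Vågset recently showed that the directed and undirected games are XNLP-hard when parameterized by pathwidth. They left open whether the games can be solved in polynomial time for each fixed width, a question that goes back to Bodlaender (1993). We prove that both games are PSPACE-complete on graphs that simultaneously have treewidth two, bounded pathwidth and bounded treedepth. The directed game is also PSPACE-complete on graphs of pathwidth three, and on graphs that become a tree when one vertex is deleted. The bounds on treewidth and on the number of deleted vertices are optimal unless P = PSPACE. Our reductions attach Nim heaps to a single vertex and use their nim-sum to carry information across it.

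## 1 Introduction

Bounded treewidth makes many NP-hard problems easy, but its effect on PSPACE-hard problems is less predictable. Quantified Boolean formulas remain PSPACE-complete at constant pathwidth [1]. The scoring game Incidence is PSPACE-complete on forests, by a result of Hilaire, Montfort and Oijid that Davies and Kutner extended to trees (see [7]). By contrast, the version of Geography that deletes visited vertices is solvable in linear time at bounded treewidth [3]. This paper shows that the version that deletes edges belongs with the hard examples.

On general graphs, Directed Edge Geography is PSPACE-complete by a theorem of Schaefer [13], and Undirected Edge Geography by a theorem of Fraenkel, Scheinerman and Ullman [9]. Okada [12] recently settled an undirected variant with two tokens. The study of width restrictions began with Bodlaender [3]. He gave linear-time algorithms for Edge Geography when treewidth and maximum degree are both bounded, and for directed cacti. The case of bounded width and unbounded degree remained open.

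The closest earlier work is that of Høivik and Vågset [10], whose lower bound is the strongest we know for this case. They proved that both games are XNLP-hard when parameterized by pathwidth, and that both are in XP when parameterized by tree-partition width. Their lower bound is compatible with a polynomial-time algorithm for every fixed pathwidth. They asked whether such algorithms exist or whether the games are instead para-PSPACE-complete, and they conjectured XALP-hardness for treewidth.

We answer this question and prove this conjecture. Our results are the following.

1. Directed Edge Geography is PSPACE-complete on graphs of pathwidth at most 4 that become a tree when one vertex is deleted. It is also PSPACE-complete on graphs of treewidth at most 2 and treedepth at most 8 (Theorem 13).
2. Directed Edge Geography is PSPACE-complete on graphs of pathwidth at most 3 (Theorem 17).
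3. Undirected Edge Geography is PSPACE-complete on graphs of treewidth at most 2, pathwidth at most 7 and treedepth at most 10. It is also PSPACE-complete on graphs of pathwidth at most 6 (Theorem 19).

Thus both games are para-PSPACE-complete for pathwidth, treewidth and treedepth (Corollary 20). On a forest the token never revisits a vertex, and the winner can be found in linear time. So treewidth two, and one deleted vertex, are exactly where hardness begins.

Several ingredients are classical. We use Bouton's analysis of Nim [5], and our basic gadget imitates the game Rims, a disguised form of Nim [2]. Burke, Ferland and Teng [6] earlier built large Nim values inside the undirected vertex game. Challenge phases occur in [13] and [10], one-way gadgets for undirected graphs come from [9], and Section 5 uses a standard Sidon set [11]. The main new step is to use the nim-sum as an address. Through it, two gadgets can check that they refer to the same object even though a separator of constant size lies between them.

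## 2 Preliminaries

Instances of Edge Geography are finite simple graphs. Multigraphs appear only as an intermediate model.

### 2.1 Edge Geography

**Definition 1 (Edge Geography).** A token is placed on a start vertex of a graph. Beginning with Player 1, the players alternately move it along an unused edge, respecting directions if the graph is directed. A player without a move loses. *Directed* and *Undirected Edge Geography* ask whether Player 1 has a winning strategy.

Both problems are in PSPACE, since a play has at most as many moves as the graph has edges. In our constructions, it is convenient to let a player make several moves in a row.

**Definition 2 (Network).** A *network* is a loopless directed multigraph with a start vertex, in which each arc is either *short*, written $u\to v$, or *long*, written $u\Rightarrow v$. At every moment one player is *in control*, initially Player 1. That player moves the token along an unused outgoing arc, and loses if there is none. A short arc passes control to the opponent, and a long arc does not. A position is *winning* if the player in control has a winning strategy, and *losing* otherwise.

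The *skeleton* of a network $N$ is its underlying simple undirected graph. The *directed realization* $D(N)$ is obtained as follows:

- Replace every long arc by a directed path with two edges.
- In each class of parallel short arcs, keep one and replace the others by directed paths with three edges.

All moves at the new vertices are forced, so $D(N)$ and $N$ have the same winner. Our networks contain no pair of opposite short arcs, so the underlying graph of $D(N)$ is simple.

### 2.2 Graphs and width parameters

We write $\operatorname{tw}$, $\operatorname{pw}$ and $\operatorname{td}$ for treewidth, pathwidth and treedepth. For directed graphs, these parameters and feedback vertex sets refer to the underlying undirected graph. Recall that $\operatorname{td}(G)$ is the least height, counted in vertices, of an *elimination forest*: a rooted forest on $V(G)$ in which each edge of $G$ joins a vertex to one of its ancestors.

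Each of the three parameters is minor-monotone, equals its maximum over the components, and drops by at most one when a vertex is deleted. A *caterpillar* is a path with pendant leaves, and has pathwidth at most 1. A path with at most $2^d-1$ vertices has treedepth at most $d$.

**Lemma 3 (Inserting gadgets).** *Let $G$ arise from a graph $S$ by adding disjoint graphs $J_1,\dots,J_m$ and possibly deleting edges of $S$. Suppose that all outside neighbors of $J_i$ lie in $\{u_i,v_i\}$ for some edge $u_iv_i$ of $S$. Let $J_i^+$ be the subgraph induced by $V(J_i)\cup\{u_i,v_i\}$, together with the edge $u_iv_i$. Then*

$$\begin{aligned}
\operatorname{tw}(G)&\le\max\{\operatorname{tw}(S),\ \max_i\operatorname{tw}(J_i^+)\},\\
\operatorname{pw}(G)&\le \operatorname{pw}(S)+1+\max_i\operatorname{pw}(J_i),\\
\operatorname{td}(G)&\le \operatorname{td}(S)+\max_i\operatorname{td}(J_i).
\end{aligned}$$

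*Proof.* For treewidth, join decompositions of $S$ and $J_i^+$ at bags containing $u_i$ and $v_i$. For pathwidth, choose a bag $B$ of $S$ containing $u_i$ and $v_i$. After it, insert the bags of a path decomposition of $J_i$, each enlarged by $B$. For treedepth, hang an elimination forest of $J_i$ below the deeper of $u_i$ and $v_i$. ∎

### 2.3 Parameterized complexity

The class para-PSPACE consists of the parameterized problems decidable in space $f(k)\,n^{O(1)}$ for some computable $f$. It contains XNLP and XALP [4]. Suppose a problem is PSPACE-hard under logspace reductions on instances whose parameter is bounded by a constant. Then it is para-PSPACE-hard under parameterized logspace reductions: pad the source instance with $f(k)$ symbols and apply the classical reduction [8].

### 2.4 Nim-sums

The *nim-sum* $x\oplus y$ is the bitwise exclusive or of two nonnegative integers. The binary digit of weight $2^i$ is said to be in *position* $i$. The *leading position* of $y>0$ is its highest position containing a one. We use two facts:

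- **(N1)** $x\oplus y\le x+y$.
- **(N2)** For $y>0$, we have $x\oplus y<x$ if and only if $x$ has a one in the leading position of $y$.

## 3 Nim heaps in Edge Geography

Both reductions are assembled from one gadget, attached to a vertex $h$ that we call the *hub*.

**The chain gadget.**

**Definition 4 (Chain).** A *cell* of size $d\ge1$ has two vertices $p,q$ and the following arcs:

- $d$ *units* $p\Rightarrow q$;
- $d-1$ *back arcs* $q\Rightarrow p$;
- $d$ *entries* $h\Rightarrow p$;
- $d$ *exits* $q\to h$.

A *chain* is a sequence of cells with vertices $(p_1,q_1),\dots,(p_k,q_k)$, joined by *links* $q_i\Rightarrow p_{i+1}$. Its *size* is its number of units.

An *$(\ell,r)$-switch* is a chain with a distinguished cell of size one, the *pivot*, that has $\ell$ units before it and $r$ units after it. We write $p^*,q^*$ for the vertices of the pivot. A switch may have an *in-port*, which is an additional long arc into $p^*$. It may also have an *out-port*, which is an additional arc out of $q^*$.

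A *flagged chain* of size $n$ is an $(n-1,0)$-switch without ports, in which the exit $q^*\to h$ is replaced by $q^*\to w\Rightarrow h$. The new vertex $w$ is its *flag*, and we still call this pair of arcs an exit. The flag is *up* while the unit of the pivot is unused, and *down* afterwards. A *test* is an additional short arc into $w$.

A switch is *thin* if all its cells have size one, and *thick* if it has at most one cell on each side of the pivot. This choice affects only the width of the graph. All statements about play hold for both versions.

In our networks, every arc leaving $h$ is an entry, and chains are joined to vertices other than $h$ only by ports and tests. Lemma 6 will determine the winner as soon as a test is used. Otherwise we only consider positions in which no test has been used.

**Playing in a chain.**

A *visit* to a chain begins with an entry or in-port and ends with an exit or out-port. One player makes all its decisions, since every arc before the exit or out-port is long. An *excursion* is a visit from an entry to an exit. It leaves the token at $h$ with the opponent in control. This includes flagged exits, where $w\Rightarrow h$ is the opponent's only move.

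A cell is *empty* if all its units are used. A player who moves to the vertex $p$ of an empty cell keeps control and is stuck. We disregard such moves. A visit therefore uses some number $j\ge1$ of units in each cell it meets, together with $j-1$ back arcs, at most one entry and at most one exit of that cell. This gives the following invariant.

> **(I)** Between visits, a cell with $d\ge1$ unused units has at least $d$ unused entries, $d$ unused exits and $d-1$ unused back arcs.

A *segment* is a maximal sequence of consecutive nonempty cells joined by unused links. Its *size* is its number of unused units. The *value* of a chain is the nim-sum of the sizes of its segments, so an untouched chain of size $n$ has value $n$. The value $\nu$ of a position is the nim-sum of the values of all chains. We say that a visit *changes the value by $y$* if it replaces $\nu$ by $\nu\oplus y$.

**Lemma 5 (Visits).**

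1. *An excursion stays within one segment. If that segment has size $n$, it is replaced by segments whose sizes have nim-sum less than $n$.*
2. *For a segment of size $n$ and any $0\le n'<n$, some excursion empties its last cell and leaves a single segment of size $n'$ in its place, or nothing if $n'=0$.*
3. *The values that a visit can leave in an untouched $(\ell,r)$-switch are exactly the following:*
   - *$\ell\oplus r'$ with $0\le r'\le r$, for a visit from the in-port to an exit;*
   - *$\ell'\oplus r$ with $0\le \ell'\le \ell$, for a visit from an entry to the out-port;*
   - *$\ell\oplus r$, for the visit from the in-port to the out-port.*

*Proof.* An excursion passes through nonempty cells along unused links and uses at least one unit. Hence (1) follows from (N1).

For (2), number the unused units of the segment from left to right. Enter the cell containing unit $n'+1$, use units $n'+1,\dots,n$, and exit. The necessary arcs exist by (I). No link between two cells that remain nonempty is used.

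In (3), the visit empties the pivot, which separates the two sides. A visit from the in-port cannot reach the left side, and by (N1) it leaves value at most $r$ on the right side. Using the pivot and then the first $r-r'$ units on the right leaves value exactly $r'$ there. Similarly, a visit to the out-port does not touch the right side and leaves value at most $\ell$ on the left. Using the last $\ell-\ell'$ units on the left and then the pivot attains $\ell'$. A visit using both ports touches only the pivot. ∎

**Lemma 6 (Tests).** *The player who uses a test wins if the tested flag is down, and loses if it is up.*

*Proof.* The test gives the opponent control at the flag $w$. The only arc out of $q^*$ is $q^*\to w$, so the flag is down exactly when $w\Rightarrow h$ has been used. In that case the opponent is stuck. Otherwise the opponent plays $w\Rightarrow h\Rightarrow p^*\Rightarrow q^*\to w$, and the tester is stuck. ∎

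Call a position with the token at $h$ *closed* if using an out-port loses, both in this position and in every position reached from it by excursions. A closed position behaves like Nim.

**Lemma 7 (Closed positions).**

1. *A closed position is winning if and only if $\nu\ne0$.*
2. *Suppose the token is at $h$ in a position, closed or not, with $\nu\neq0$. If the size of an untouched flagged chain has a one in the leading position of $\nu$, then some excursion lowers its flag and leaves value $0$.*

*Proof.* For (1), use induction on the number of unused units. Only excursions need to be considered, and they lead to closed positions. By Lemma 5(1), every excursion changes the value, so a position of value $0$ is losing. If $\nu\ne0$, some segment has a size $n$ with a one in the leading position of $\nu$. Then $n\oplus\nu<n$ by (N2), and Lemma 5(2) gives an excursion that leaves value $0$. For (2), apply this last step to the flagged chain. ∎

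**Labels.**

A visit through a port can change the value in many ways. We choose the sizes of our switches so that one of these changes identifies the switch.

A *label* is an integer that has ones only in odd positions and has a one in position 1. For $j=\sum_i\beta_i2^i$ with $\beta_i\in\{0,1\}$, put

$$\langle j\rangle=2+\sum_i\beta_i2^{2i+3}.$$

These are distinct labels, and $\langle j\rangle\le 2+8j^2$.

A *reader* with label $a$ is an $(a,a-1)$-switch with an in-port and no out-port. A *writer* with label $a$ is an $(a-1,a)$-switch with an out-port and no in-port. Both have size $2a$. By Lemma 5(3), when either is untouched, a visit using its port can change the value by exactly the elements of

$$C(a)=\{\,2a\oplus a\oplus r: 0\le r<a\,\}.$$

The *key* of $a$ is $\kappa(a)=2a\oplus2$.

**Lemma 8 (Keys).** *Let $a,a'$ be labels and let $\sigma\in\{0,1\}$.*

1. *$y\in C(a)$ if and only if $y\oplus\sigma\in C(a)$.*
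2. *$\kappa(a')\oplus\sigma\in C(a)$ if and only if $a'=a$.*

*Proof.* Since $a$ is even, $r<a$ is equivalent to $r\oplus1<a$. This proves (1), so in (2) we may take $\sigma=0$. The choice $r=a-2=a\oplus2$ shows that $\kappa(a)\in C(a)$.

Now suppose that $a'\neq a$ and $\kappa(a')=2a\oplus a\oplus r$ for some $r<a$. Then

$$a\oplus r=2a\oplus2a'\oplus2.$$

By (N2), $a$ has a one in the leading position of the left side, so this position is odd. But $2a\oplus2a'$ is nonzero and has ones only in even positions that are at least 2. The leading position of the right side is therefore even, a contradiction. ∎

## 4 PSPACE-hardness for treewidth two

**Source problem.**

> **Problem 9 (Node Kayles).**
> **Input:** An undirected graph $H=(V,E)$.
> **Question:** Two players alternately add a new vertex to an initially empty set $Z$, which must remain independent. A player who cannot do so loses. Does the first player have a winning strategy?

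Schaefer [13] proved that this problem is PSPACE-complete under logspace reductions.

**Proof intuition.**

Each vertex of $H$ has a flag, and choosing the vertex lowers its flag. The network does not prevent the choice of two adjacent vertices. Instead, the next player may then *challenge* by naming an edge with both ends chosen. The challenger names the edge by writing its key into the nim-sum. The defender must cancel the key with a reader for the same edge, and can reach such a reader only through an end whose flag is still up.

A player might also tamper with the readers or writers during ordinary play. Doing so disturbs the nim-sum beyond its lowest digit. The opponent then wins by using a large flagged chain, called a *brake*, which restores the nim-sum to zero and disables all challenges.

**The full reduction.**

**Definition 10.** Give the edges of $H$ the distinct labels $\langle1\rangle,\dots,\langle|E|\rangle$, and write $a_e$ for the label of $e$. Let $K\ge2$ be least such that $2^K>2a_e$ for all $e$. The network $N_1(H)$ has start vertex $h$ and consists of the following parts.

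- **Vertex gadgets.** For each $v\in V$, a flagged chain of size 1 with flag $w_v$.
- **Brakes.** Two flagged chains of size $2^K-2$, with flags $w^1$ and $w^2$.
- **Challenge gadget.** Vertices $c,b$, an arc $c\to b$, and tests $b\to w^1$ and $b\to w^2$. For each $v\in V$, vertices $t_v,t'_v$, arcs $b\to t_v\to t'_v$, and a test $t_v\to w_v$.
- **Edge gadgets.** For each $e\in E$, two writers with label $a_e$, each with a long out-port to $c$. For each of the two ends $v$ of $e$, a reader $R_{v,e}$ with label $a_e$ and an in-port from $t'_v$.

A *challenge* is a visit to a writer that ends with its out-port. The player who makes it is the *challenger*, and the other player is the *defender*. Control then passes as follows.

| Vertex | In control | Options |
|---|---|---|
| $c$ | challenger | move to $b$ |
| $b$ | defender | test a brake, or move to some $t_v$ |
| $t_v$ | challenger | test $w_v$, or move to $t'_v$ |
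| $t'_v$ | defender | visit some $R_{v,e}$, leaving the challenger in control at $h$ |

A position with the token at $h$ is closed if $c\to b$ has been used, since any further challenger is stuck at $c$. It is also closed if $c\to b$ is unused and the flag of a brake is down, since the defender then wins by testing that flag.

For $Z\subseteq V$, let $P(Z)$ be the position with the token at $h$ in which the used arcs are exactly those of the vertex gadgets of $Z$. The values of the two brakes cancel, as do those of the four switches of each edge. Hence $P(Z)$ has value

$$\sigma=|V\setminus Z|\bmod 2.$$

**Lemma 11 (Tampering).** *In $P(Z)$, an excursion in a brake, reader or writer loses.*

*Proof.* The chain has even size $n<2^K$, and the excursion leaves it with some value $n'<n$. Since $n\oplus1=n+1$, we have $2\le n\oplus n'<2^K$. The new value $\nu=\sigma\oplus n\oplus n'$ therefore has its leading position in $\{1,\dots,K-1\}$.

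The number $2^K-2$ has ones in all these positions, and at least one brake is untouched. By Lemma 7(2), the opponent can lower its flag and leave value $0$. The resulting position is closed, so the opponent wins by Lemma 7(1). ∎

**Lemma 12 (Challenges).** *In $P(Z)$, some challenge wins if and only if $Z$ is not independent.*

*Proof.* Suppose that $Z$ is independent. Consider a challenge through a writer for $e$ that changes the value by $y\in C(a_e)$. The defender picks an end $v\notin Z$ of $e$ and moves to $t_v$. Testing $w_v$ loses, so the challenger moves to $t'_v$. By Lemma 8(1), the defender can visit $R_{v,e}$ and change the value by $y\oplus\sigma$. The challenger is then in control in a closed position of value $0$, and loses.

Now suppose that both ends of $e$ lie in $Z$. The challenger uses a writer for $e$ to change the value by $\kappa(a_e)$, and moves to $b$. The defender has three kinds of reply.

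- The defender tests a brake. This loses, since both brake flags are up.
- The defender moves to $t_v$ with $v\in Z$. The challenger wins by testing $w_v$.
- The defender moves to $t_v$ with $v\notin Z$. The challenger moves to $t'_v$. Since $v$ is not an end of $e$, the defender is either stuck or must visit a reader $R_{v,e'}$ with $e'\ne e$. By Lemma 8(2), $\kappa(a_e)\oplus\sigma\notin C(a_{e'})$, so this visit leaves a nonzero value. The challenger is then in control in a closed position of nonzero value, and wins. ∎

**Theorem 13.** *Directed Edge Geography is PSPACE-complete under logspace reductions on each of the following classes:*

1. *graphs of pathwidth at most 4 that become a tree when one vertex is deleted;*
2. *graphs of treewidth at most 2 and treedepth at most 8.*

*Proof.* We map $H$ to $D(N_1(H))$, using thin switches for (1) and thick switches for (2).

*Correctness.* If $Z$ is not independent, then $P(Z)$ is winning by Lemma 12. If $Z$ is independent, then by Lemmas 11 and 12 every option loses, except possibly an excursion in the gadget of a vertex $v\notin Z$. This excursion leads to $P(Z\cup\{v\})$.

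So for independent $Z$, the position $P(Z)$ is winning exactly when there is a vertex $v\notin Z$ such that $Z\cup\{v\}$ is independent and $P(Z\cup\{v\})$ is losing. This is the recursion that defines Node Kayles, and the initial position is $P(\emptyset)$.

*Width of the skeleton.* Let $S$ be the skeleton of $N_1(H)$, in either version. In $S-h$, each chain is a path, attached by a single port or test to the tree formed by $c$, $b$ and the vertices $t_v,t'_v$. Thus $S-h$ is a tree, and $\operatorname{tw}(S)\le2$.

Each component of $S-\{h,b\}$ contains at most one vertex of $T=\{c\}\cup\{t'_v:v\in V\}$. Deleting $T$ as well leaves disjoint paths, one for each chain, where $t_v$ extends the path of the vertex gadget of $v$. In the thick version, these paths have at most six vertices. Therefore

$$\operatorname{pw}(S)\le 3+1=4,\qquad\text{and in the thick version}\qquad \operatorname{td}(S)\le3+3=6.\tag{$*$}$$

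*Width of the realization.* The thin network has no parallel arcs and no back arcs, so the underlying graph of its realization is a subdivision of $S$. Deleting $h$ again leaves a tree. Deleting $h$, $b$ and $T$ leaves caterpillars, because the middle vertices of entries and ports become leaves. As above, the pathwidth is at most 4. This proves the bounds in (1).

In the thick version, the realization arises from $S$ by inserting paths $J_i$ with at most two vertices. Each $J_i^+$ is a cycle and $\operatorname{td}(J_i)\le2$. Lemma 3 now gives the bounds in (2).

*Complexity.* There are $O(|V|+|E|+1)$ chains, each of size $O(|E|^2+1)$. Every label and every index has logarithmically many bits, so the graph can be listed in logarithmic space. ∎

## 5 PSPACE-hardness for pathwidth three

**Source problem.**

We now reduce from Undirected Edge Geography on an arbitrary graph $H=(V,E)$ with start vertex $s$. This problem is PSPACE-complete [9]. Its hardness under logspace reductions also follows from Theorem 13 and Lemma 18, neither of which depends on this section.

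**Proof intuition.**

Play takes place at a second vertex $b$, and the nim-sum records where the token is in $H$. Each edge $uv$ has a switch that can be passed once from $b$. Passing it exchanges the key of $u$ with the key of $v$, up to the lowest digit. If the token of $H$ was at neither end, the resulting nim-sum is not the key of any vertex. The opponent can expose this by demanding that it be cancelled with a reader.

**The full reduction.**

**Lemma 14 (Vertex labels).** *In logarithmic space one can assign distinct labels $a_v=O(|V|^8)$ to the vertices so that all labels have the same leading position and no four distinct labels have nim-sum $0$.*

*Proof.* Let $k=\max\{1,\lceil\log_2|V|\rceil\}$, and assign distinct polynomials $f_v\in\mathbb F_2[X]$ of degree less than $k$ to the vertices. Let the binary expansion of $j_v$ consist of a one, then $3k$ digits listing the coefficients of $f_v^3$, and then $k$ digits listing those of $f_v$. Put $a_v=\langle j_v\rangle$. All these computations involve $O(k)$ bits.

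If four distinct labels had nim-sum $0$, their polynomials would satisfy

$$f_1+f_2=f_3+f_4=:\alpha\ne0,\qquad f_1^3+f_2^3=f_3^3+f_4^3.$$

In characteristic two, $f_1^3+f_2^3=\alpha^3+\alpha f_1f_2$, and likewise for $f_3,f_4$. Hence $f_1f_2=f_3f_4$. The two pairs are then the roots of the same monic quadratic over the integral domain $\mathbb F_2[X]$. So they coincide, a contradiction. ∎

Let $K-1$ be the common leading position of these labels. For an edge $e=uv$, put $m_e=a_u\oplus a_v$. Then $2m_e+1<2^K$, while every key $\kappa(a_v)$ has leading position $K$.

**Definition 15.** The network $N_2(H,s)$ has hub $h$ and start vertex $b$. All its switches are thin. It consists of the following parts.

- **Edge gadgets.** For each $e\in E$, an $(m_e,m_e)$-switch with in-port $b\Rightarrow p^*$ and out-port $q^*\to b$.
- **Challenge gadget.** Vertices $z,z'$, two parallel short arcs $b\to z$, and one arc $z\Rightarrow z'$. For each $v\in V$, two readers with label $a_v$ and in-ports from $z'$.
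- **Brake.** A flagged chain with flag $w$, a test $b\to w$, and size
$$\beta=\kappa(a_s)\oplus\bigoplus_{e\in E}(2m_e+1).$$

The number $\beta$ has leading position $K$. The values of the readers cancel in pairs, so the initial position has value $\kappa(a_s)$.

Every out-port gives the opponent control at $b$. A position with the token at $h$ is therefore closed if the flag is down, since that opponent can test it. It is also closed if $z\Rightarrow z'$ has been used. In that case exactly one arc $b\to z$ has been used, and the opponent wins by taking the other.

To *pass* an edge $e=uv$ is to play $b\Rightarrow p^*\Rightarrow q^*\to b$ in its gadget. By Lemma 5(3), this changes the value by $2m_e+1=2a_u\oplus2a_v\oplus1$.

For $F\subseteq E$, let $Q(F)$ be the position with the token at $b$ in which the edges of $F$ have been passed and no other arc has been used. Its value is $\kappa(a_F)\oplus\sigma$, where

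$$a_F=a_s\oplus\bigoplus_{uv\in F}(a_u\oplus a_v),\qquad \sigma=|F|\bmod2.$$

As a nim-sum of an odd number of vertex labels, $a_F$ is a label with leading position $K-1$. So the value of $Q(F)$ has leading position $K$.

**Lemma 16 (Options at $b$).** *In $Q(F)$, moving to $z$ wins if and only if $a_F\notin\{a_v:v\in V\}$. Every other option loses, except possibly passing an edge $e\notin F$.*

*Proof.* After $b\to z$, the opponent must move to $z'$ and visit a reader. This leaves the original player in control in a closed position. By Lemma 7(1), the opponent wins exactly when $\kappa(a_F)\oplus\sigma\in C(a_v)$ for some $v$. By Lemma 8(2), this means $a_F=a_v$.

The test $b\to w$ loses, since the flag is up. It remains to consider a visit to an edge gadget that ends with an exit. Such a gadget has size less than $2^K$, so the new value still has leading position $K$. The opponent is in control at $h$, and the brake is untouched. By Lemma 7(2), the opponent can lower its flag and leave a closed position of value $0$, and thus wins. ∎

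**Theorem 17.** *Directed Edge Geography is PSPACE-complete under logspace reductions on graphs of pathwidth at most 3.*

*Proof.* We map $(H,s)$ to $D(N_2(H,s))$. All sizes are polynomial and computable in logarithmic space, so the graph can be listed in logarithmic space.

*Correctness.* Let $F$ be the edge set of a trail in $H$ from $s$ to a vertex $u$. We show by induction on $|E\setminus F|$ that $Q(F)$ is winning exactly when the player to move wins Undirected Edge Geography on $H-F$ from $u$.

The sum defining $a_F$ telescopes to $a_u$. By Lemma 16, we need only consider passing an edge $e=xy\notin F$, which leads to $Q(F\cup\{e\})$ with

$$a_{F\cup\{e\}}=a_u\oplus a_x\oplus a_y.$$

Suppose that $u\notin\{x,y\}$. This nim-sum differs from $a_u$, $a_x$ and $a_y$, since these three labels are distinct. By Lemma 14, it also differs from every other vertex label. The opponent then wins by moving to $z$.

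The remaining options are to pass an unused edge incident with $u$. These are exactly the legal moves in $H-F$, and each extends the trail. The induction hypothesis applies to them. Taking $F=\emptyset$ shows that the two games have the same winner.

*Pathwidth.* Remove $h$ and $b$ from the realization. The brake and each edge gadget become caterpillars, including the middle vertices of their long arcs. Concatenate path decompositions of width 1 for these caterpillars, and add $h$ and $b$ to every bag.

The two arcs $b\to z$ are realized by one edge and by a path $b,y_1,y_2,z$. The arc $z\Rightarrow z'$ is realized by a path $z,y_3,z'$. Append the bags

$$\{h,b,y_1,y_2\},\qquad\{h,b,y_2,z\},\qquad\{h,z,y_3,z'\}.$$

Finally, the readers become caterpillars when $h$ and $z'$ are removed. Append decompositions of width 1 for them, with $h$ and $z'$ added to every bag. The result is a path decomposition whose bags have at most four vertices. ∎

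## 6 Reducing to the undirected variant

Following Fraenkel, Scheinerman and Ullman [9], we replace each arc by an undirected one-way gadget. We specify and verify such a gadget here because we need it to preserve treewidth two.

A *house* is a cycle $g_0g_1g_2g_3g_4$ with the chord $g_0g_3$. The gadget for a long arc $u\Rightarrow v$ is a new house together with the edges $ug_0$ and $g_2v$. The gadget for a short arc $u\to v$ is the same, with $ug_0$ subdivided once. Let $U(N)$ be the simple undirected graph obtained by replacing every arc of a network $N$ by its gadget.

**Lemma 18.** *Undirected Edge Geography on $U(N)$ has the same winner as the game on $N$. If $S$ is the skeleton of $N$, then*

$$\operatorname{tw}(U(N))\le\max\{\operatorname{tw}(S),2\},\qquad \operatorname{pw}(U(N))\le\operatorname{pw}(S)+3,\qquad \operatorname{td}(U(N))\le\operatorname{td}(S)+4.$$

*Proof.* Call a gadget *fresh* if none of its edges is used, and *spent* if its edges at $u$ and $v$ are both used. A spent gadget cannot be entered.

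Consider a position of $N$. We show that it has the same outcome as any position of $U(N)$ with the same token vertex in which the gadgets of used arcs are spent and all others are fresh. The proof is by induction on the number of unused arcs.

*Entering backwards loses.* Suppose a player enters a fresh gadget along $vg_2$. The opponent leads the token along

$$g_2,\ g_1,\ g_0,\ g_4,\ g_3,\ g_2.$$

The entrant's moves, at $g_1$ and $g_4$, are forced. The entrant is then stuck at $g_2$.

*Entering forwards simulates the arc.* Suppose a player enters a fresh gadget from $u$. Let $A$ be the player to move when the token reaches $g_0$, and let $B$ be the other player. Thus $A$ is the entrant exactly when the arc is short. If $A$ eventually plays $g_2v$, the gadget is spent and $B$ is to move at $v$. This matches the use of the arc in $N$, and by induction the outcome does not depend on which edges of the house remain.

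Player $A$ can force this result along $g_0,g_1,g_2,v$.

Player $B$ can force either this result or a win, by never leaving the house. To see this, consider a maximal trail in the house starting at $g_0$. Only $g_0$ and $g_3$ have odd degree in the house, so the trail ends at $g_3$. The unused edges avoid $g_3$ and form a subgraph in which all degrees are even. Since deleting $g_3$ from the house leaves a path, no unused edge remains.

Every such trail therefore has six edges. Hence $B$ always has a move inside the house, and $A$ becomes stuck unless $A$ plays $g_2v$. This completes the induction.

*Width.* Let $J$ be the graph on the new vertices of a gadget. Deleting $g_0$ leaves a path on four vertices and possibly an isolated vertex. So $\operatorname{pw}(J)\le2$ and $\operatorname{td}(J)\le4$.

For a long arc, $J^+$ has a tree decomposition of width 2. It consists of the path of bags

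$$\{u,v,g_0\},\quad\{v,g_0,g_2\},\quad\{g_0,g_2,g_3\},\quad\{g_0,g_3,g_4\},$$

with the bag $\{g_0,g_1,g_2\}$ attached to the second. Subdividing an edge does not increase the treewidth, which covers short arcs. Lemma 3 gives the stated bounds. ∎

**Theorem 19.** *Undirected Edge Geography is PSPACE-complete under logspace reductions on each of the following classes:*

1. *graphs of treewidth at most 2, pathwidth at most 7 and treedepth at most 10;*
2. *graphs of pathwidth at most 6.*

*Proof.* For (1), apply Lemma 18 to the thick version of $N_1(H)$. Its skeleton has treewidth at most 2 and satisfies $(*)$. For (2), apply the lemma to $N_2(H,s)$. Its skeleton is a minor of the underlying graph of its directed realization, and so has pathwidth at most 3. The replacement of arcs by gadgets takes logarithmic space. ∎

**Corollary 20.** *Directed and Undirected Edge Geography are para-PSPACE-complete when parameterized by pathwidth, treewidth or treedepth. The directed game is also para-PSPACE-complete when parameterized by feedback vertex set number. In all these cases the problem is XALP-hard, and it is not in XP unless P = PSPACE.*

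*Proof.* Both problems are in PSPACE, and Theorems 13 and 19 show that they are PSPACE-hard for constant values of the stated parameters. Section 2.3 gives para-PSPACE-hardness, and hence XALP-hardness. An XP algorithm would solve these PSPACE-hard cases in polynomial time. ∎

## 7 Conclusion

Both versions of Edge Geography are PSPACE-complete on graphs of treewidth two, even when pathwidth and treedepth are bounded as well. This strengthens the XNLP-hardness theorem of Høivik and Vågset to para-PSPACE-completeness, answers their main open question, and proves their conjecture for treewidth.

### 7.1 Discussion

Unless P = PSPACE, the known algorithms cannot be extended in their most natural directions. The degree bound in Bodlaender's algorithm cannot be dropped, and his result for cacti does not extend to all graphs of treewidth two. In the XP algorithm of [10], tree-partition width cannot be replaced by pathwidth, treewidth or treedepth.

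The difference lies in how often the token can cross a separator. In a tree partition of bounded width, only a bounded number of edges join a subtree to its parent. In our graphs, many edges join each large chain to the hub, so the chain can act as a large Nim heap. The heaps need not actually be played out to transmit information. It is enough that either player can force them to be played out, because this gives both players a way to check the nim-sum.

### 7.2 Future Work

For the directed game, pathwidth two is the only value of pathwidth left undecided. For the undirected game, the values from two to five remain open. We also do not know whether the undirected game is hard for a constant feedback vertex set number, since each of our one-way gadgets contains a cycle. Finally, our reductions do not bound tree-partition width, so the XALP-hardness conjecture of [10] for that parameter remains open.
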